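\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\Proba}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ba}{\boldsymbol a}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Poi}{\operatorname{Poi}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{NNTheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\title[Random multicurves via disconnected correlators]
{Large genus random multicurves and square-tiled surfaces
via disconnected correlators}
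\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of V.~Delecroix, \'E.~Goujard,
P.~Zograf and A.~Zorich on random multicurves and random square-tiled
surfaces of large genus: a random multicurve is non-separating with
asymptotic probability $1$, it is primitive with asymptotic probability
$\sqrt2/2$, and its number of components converges mod-Poisson with
parameter $\frac12\log(6g-6)$.

The proof starts from the exact formula for frequencies of multicurves and
from the Witten--Kontsevich theorem. It assumes no large genus estimate.
Once disconnected surfaces are allowed, the recursion for intersection
numbers becomes a linear contraction and the sum over stable graphs
disappears. The argument also enlarges the radius of mod-Poisson
convergence from $8/7$ to $2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statements of main results}
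\label{s:intro}

We begin with the elementary model to which the geometric problem will be
reduced.
\medskip

\noindent\textbf{Cycles of a weighted random permutation.}
Give each cycle of length $j$ the weight $\zeta(2j)/2$, and choose a
permutation of $\ell$ elements with probability proportional to the product
of the weights of its cycles. Up to normalization, the generating polynomial
in $t$ of the number of cycles is the coefficient of $y^\ell$ in
\begin{equation}
\label{eq:perm}
\exp\Big(t\sum_{j\ge1}\frac{\zeta(2j)}{2j}\,y^j\Big)
=\prod_{h\ge1}\Big(1-\frac{y}{h^2}\Big)^{-t/2}.
\end{equation}
The singularity at $y=1$ shows that the number of cycles is close to a
Poisson variable with parameter $\frac12\log(2\ell)$. V.~Delecroix,
\'E.~Goujard, P.~Zograf and A.~Zorich discovered in~\cite{DGZZ2} that this
model, with $\ell=3g-3$, describes random multicurves of large genus $g$.
\medskip

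\noindent\textbf{Random multicurves and random square-tiled surfaces.}
Let $\gamma=m_1\gamma_1+\dots+m_k\gamma_k$ be a multicurve on a closed
hyperbolic surface of genus $g$. The $\gamma_i$ are disjoint simple closed
geodesics and the $m_i$ are positive integers. Put $K_g=k$ and
$M_g=\max m_i$, and call $\gamma$ \emph{separating} if the complement of
$\bigcup\gamma_i$ is disconnected. If $\gamma$ is uniform among the
multicurves of length at most $L$, then by a theorem of
M.~Mirzakhani~\cite{Mi} its topological type has a limit law as
$L\to+\infty$. All probabilities below refer to this law.

By~\cite{DGZZ1}, the same law governs the horizontal cylinders of a random
square-tiled surface in the moduli space $\cQ_g$ of holomorphic quadratic
differentials. There $K_g$ is the number of maximal cylinders and the $m_i$
are their heights, counted in squares. The multicurve is non-separating
exactly when one horizontal leaf contains all the conical points.

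The following statement gathers the main results of~\cite{DGZZ2}, namely
Theorems~1.1, 1.2, 1.4, 1.5 and~1.12. Numbers refer to the first arXiv
version.

\begin{Theorem}[V.~Delecroix, \'E.~Goujard, P.~Zograf, A.~Zorich]
\label{th:DGZZ}
The following holds as $g\to+\infty$.
\begin{itemize}
\item[(a)] With probability tending to $1$, a random multicurve is
non-separating. With probability tending to $1$, the conical points of a
random square-tiled surface lie on one horizontal leaf and on one vertical
leaf.
\item[(b)] For every $m\in\N$ one has
$\Proba(M_g\le m)\to\sqrt{m/(m+1)}$.
\item[(c)] If $1\le k_g=o(\log g)$, then $\Proba(M_g=1\mid K_g=k_g)\to1$.
\item[(d)] For every compact subset of the disk $|t|<8/7$ there is
$\delta>0$ such that, uniformly on this subset,
\[
\E\big(t^{K_g}\big)=(6g-6)^{\frac{t-1}2}\,
\frac{t\,\Gamma(\frac32)}{\Gamma(1+\frac t2)}\,\big(1+O(g^{-\delta})\big).
\]
\end{itemize}
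\end{Theorem}

We deduce it, with $2$ in place of $8/7$, from a sharper statement. Given
$m\in\N\cup\{\infty\}$, write $\mu=m/(m+1)$, with $\mu=1$ for $m=\infty$.

\begin{Theorem}
\label{th:main}
Fix $\epsilon>0$ and $m\in\N\cup\{\infty\}$. A random multicurve of genus
$g$ is separating with probability $O(g^{-1+\epsilon})$. Uniformly for $t$
in any compact subset of $\C$,
\begin{equation}
\label{eq:main}
\E\big(t^{K_g}\mathbf 1_{M_g\le m}\big)
=(6g-6)^{\frac{t-1}2}\left(\frac{\sqrt\pi\,\mu^{t/2}}{\Gamma(t/2)}
+O\Big(g^{-1}+g^{-2+\epsilon+\frac{|t|-\Re t}2}\Big)\right).
\end{equation}
\end{Theorem}

The other asymptotic results of~\cite{DGZZ2} on $K_g$ follow as well. Put
\[
\lambda=\frac{\log(6g-6)}2,\qquad
\Poi_\lambda(k)=e^{-\lambda}\frac{\lambda^k}{k!},\qquad
\Phi_m(t)=\frac{\sqrt\pi\,\mu^{t/2}}{2\,\Gamma(1+t/2)} .
\]

\begin{Corollary}
\label{cor:all}
Let $k\ge0$ be an integer and let $x=k/\lambda$.
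\begin{itemize}
\item[(i)] Uniformly for $x$ in any bounded set,
\[
\Proba(K_g=k+1,\ M_g\le m)=\Poi_\lambda(k)
\Big(\Phi_m(x)+O\Big(\frac{k+1}{\lambda^2}\Big)\Big).
\]
\item[(ii)] Uniformly for $x$ in compact subsets of $(1,+\infty)$,
respectively of $(0,1)$, the tail $\Proba(K_g>k)$, respectively
$\Proba(K_g\le k)$, equals
\[
\Poi_\lambda(k)\,\frac{x}{|x-1|}\,\big(\Phi_\infty(x)+O(1/\lambda)\big).
\]
Moreover, $\Proba(0.09\log g<K_g<1.08\log g)=1-O(g^{-1/4})$.
\item[(iii)] The variable $(K_g-\lambda)/\sqrt\lambda$ converges in law to
a standard Gaussian. The $i$-th cumulant of $K_g$ is
$\lambda-\frac{d^i}{dz^i}\log\Gamma(e^z/2)\big|_{z=0}+O(1/g)$.
\item[(iv)] The law of $K_g$ is at total variation distance $O(1/g)$ from
the law of the number of cycles in the model~\eqref{eq:perm} with
$\ell=3g-3$. Their moments of any fixed order differ by $o(1)$.
\item[(v)] The Masur--Veech volume of $\cQ_g$ is
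$\frac4\pi(\frac83)^{4g-4}(1+O(1/g))$. Non-separating multicurves with one
component contribute
$\sqrt{2/(3\pi g)}\,(\frac83)^{4g-4}(1+O(1/g))$ to it.
\end{itemize}
\end{Corollary}

In~\cite{DGZZ2} assertion~(i) is obtained for $m=\infty$ and
$x<1/\log\frac94$. The two leading terms in~(v) are due to
A.~Aggarwal~\cite{Ag} and to~\cite{DGZZ1} respectively. They give the
normalizing factors in \cite[Theorems~1.3 and~1.6]{DGZZ2}, where the central
limit theorem is written for counting functions.

\begin{Remark}
Our statements correct a few formulae of the first arXiv version
of~\cite{DGZZ2}. Theorem~1.12 there has $\Gamma(t/2)$ where
$\Gamma(1+t/2)$ is meant, as one sees at $t=1$. In Theorem~1.13 the error
term should contain $k+1$ instead of $k$, and the threshold $x\lambda+1$ of
the two tails should be $x\lambda$. The last assertion of that theorem has
$0.62$ in place of $1.08$. This is too small, since~(ii) gives
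$\Proba(K_g\ge0.62\log g)=g^{-0.013\ldots+o(1)}$.
\end{Remark}

\noindent\textbf{Earlier approaches.}
The law of a random multicurve is given by a sum over stable graphs of
products of intersection numbers of $\psi$-classes (correlators). The proof
in~\cite{DGZZ2} has three layers. The first consists of the bounds of
A.~Aggarwal for correlators \cite[Propositions~1.2, 4.1, 4.2]{Ag}. The
second is the evaluation of the graphs with one vertex, with a cutoff on the
number of edges. The third bounds the remaining graphs, sorted by their
numbers of vertices, loops and other edges; see \cite[Sections~9, 10]{Ag}
and \cite[Section~4]{DGZZ2}.

The asymptotics of correlators were later reproved and refined by J.~Guo and
D.~Yang~\cite{GY}, by B.~Eynard, E.~Garcia-Failde, A.~Giacchetto, P.~Gregori
and D.~Lewa\'nski~\cite{EGGGL}, and by J.~Guo, D.~Yang and
D.~Zagier~\cite{GYZ}. These works concern the first layer. V.~Delecroix and
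M.~Liu~\cite{DL} use the results of~\cite{Ag,DGZZ2} as input. We know of no
earlier proof of Theorem~\ref{th:DGZZ} that avoids the third layer.
\medskip

\noindent\textbf{Approach: from connected to disconnected correlators.}
We work with the coefficients of the Witten--Kontsevich partition function
rather than those of its logarithm. This has two effects.

First, the recursion for correlators loses its quadratic term. What is left
contracts a weighted supremum norm. So it suffices to exhibit an approximate
solution, and the resulting estimate holds for any number of marked points.
No cutoff is needed.

Second, the sum over all stable graphs, connected or not, takes the same
form as the sum over graphs with one vertex. No graph has to be estimated or
counted. Disconnected graphs are removed at the end by one inequality.

Several ingredients are borrowed. A.~Aggarwal~\cite{Ag} had the idea to
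apply the recursion at the smallest index and to compare the number of
marked points with a biased random walk; Lemma~\ref{lem:contraction} is a
Lyapunov function version of that idea. Up to a constant, our normalization
of correlators is that of~\cite{GYZ}, which follows~\cite{GNYZ}. For
connected correlators with a fixed number of points, the dependence of the
corrections on the multiplicities of small indices is known
from~\cite{GY,EGGGL}. Lemma~\ref{lem:Wick} is a case of Wick's formula,
familiar from the formalism of A.~Givental~\cite{Gi}; see~\cite{ABC} for
related sums in the setting of Masur--Veech volumes. The dominance of
connected objects in factorially growing series is classical~\cite{Be}. The
singularity analysis of~\eqref{eq:perm} appears in~\cite{DGZZ2}, following
H.-K.~Hwang~\cite{Hw}, and the proof of Corollary~\ref{cor:all}(i) uses an
argument of A.~Selberg~\cite{Se}.
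\medskip

\noindent\textbf{Structure of the paper.}
Section~\ref{s:background} states the exact formulae that we use.
Section~\ref{s:correlators} estimates disconnected correlators, and
Section~\ref{s:graphs} expresses the sum over stable graphs through them.
Section~\ref{s:proofs} proves the results above. Implied constants may
depend on $m$, $\epsilon$, the parameter $\rho$ introduced below, and the
compact set under consideration.

\section{Background material}
\label{s:background}

\subsection{Frequencies of multicurves}
A \emph{stable graph} $G$ is a finite graph without isolated vertices, with
loops and multiple edges allowed. Each vertex $v$ carries a genus $g_v\ge0$
such that $\chi_v=2g_v-2+n_v>0$, where $n_v$ is the valency. Automorphisms
act on half-edges and preserve the genera. Let $\cG_g$ be the set of
\emph{connected} stable graphs with $\sum\chi_v=2g-2$. The dual graph of a
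multicurve of genus $g$ belongs to $\cG_g$. It has $K_g$ edges, and it has
one vertex exactly when the multicurve is non-separating.

Write $\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_h
=\int_{\overline{\mathcal M}_{h,n}}\psi_1^{d_1}\cdots\psi_n^{d_n}$ and
$\zeta_m(s)=\sum_{h=1}^m h^{-s}$, and put
\[
P_{h,n}(b_1,\dots,b_n)=\frac1{2^{5h-6+2n}}\sum_{d_1+\dots+d_n=3h-3+n}
\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_h\prod_i\frac{b_i^{2d_i}}{d_i!}.
\]
Attach a variable $b_e$ to both halves of each edge $e$ of $G\in\cG_g$, and
let $\boldsymbol b_v$ list the variables at $v$. Let $\cZ_m$ be the linear
map sending $\prod b_e^{j_e}$ to $\prod j_e!\,\zeta_m(j_e+1)$. Define
\begin{equation}
\label{eq:vol}
\Vol_m(G)=\frac{2^{6g-5}(4g-4)!}{(6g-7)!}\cdot
\frac{2^{1-|V(G)|}}{|\Aut G|}\,
\cZ_m\Big(\prod_eb_e\prod_vP_{g_v,n_v}(\boldsymbol b_v)\Big).
\end{equation}

\begin{NNTheorem}[\cite{Mi}, \cite{DGZZ1}; see also \cite{DL}]
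Let $g\ge3$. Then $\Vol\cQ_g=\sum_{G\in\cG_g}\Vol_\infty(G)$. For a random
multicurve, and for a random square-tiled surface, the probability that the
dual graph is $G$ and that $M_g\le m$ equals $\Vol_m(G)/\Vol\cQ_g$.
\end{NNTheorem}

\subsection{Recursion for correlators (after E.~Witten and M.~Kontsevich)}
We index correlators by the odd numbers $a_i=2d_i+1$. From now on
$\ba=(a_1,\dots,a_n)$ is a tuple of positive odd integers with sum $|\ba|$.
If $|\ba|=3(2h-2+n)$ for an integer $h\ge0$, put
\[
D^\circ(\ba)=4^{h-1}\,a_1!!\cdots a_n!!\,
\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_h .
\]
Otherwise put $D^\circ(\ba)=0$. We use the Witten--Kontsevich theorem in the
form given by R.~Dijkgraaf, E.~Verlinde and H.~Verlinde.

\begin{NNTheorem}[\cite{Wi}, \cite{Ko}, \cite{DVV}]
One has $D^\circ(3)=\frac18$ and $D^\circ(1,1,1)=\frac14$. For every other
$\ba$, with $J=\{2,\dots,n\}$,
\begin{multline}
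\label{eq:DVV}
D^\circ(\ba)=\sum_{j\in J}a_j\,D^\circ(a_1+a_j-3,\ba_{J\setminus j})\\
+2\sum_{b+c=a_1-3}\Big(D^\circ(b,c,\ba_J)
+\sum_{I\subset J}D^\circ(b,\ba_I)\,D^\circ(c,\ba_{J\setminus I})\Big).
\end{multline}
Here $b,c$ are positive and odd, and terms with an entry $-1$ are omitted.
Moreover, $\langle\tau_{3h-2}\rangle_h=1/(24^h\,h!)$.
\end{NNTheorem}

By induction, all the numbers $D^\circ(\ba)$ are non-negative.

\subsection{Extraction of coefficients}
The next lemma is standard; see \cite[Chapter~VI]{FS}.

\begin{Lemma}
\label{lem:Darboux}
Let $A$ be holomorphic in a neighborhood of the disk $|y|\le2$. Suppose that
$|A|\le B$ on this disk and that $|\alpha|\le B$. Then
\[
[y^\ell]\,(1-y)^{-\alpha}A(y)
=\ell^{\alpha-1}\big(A(1)/\Gamma(\alpha)+O(1/\ell)\big),
\]
with a constant depending only on $B$.
\end{Lemma}

\begin{proof}
For $A=1$ the coefficient is $\Gamma(\ell+\alpha)/(\Gamma(\alpha)\,\ell!)$,
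and Stirling's formula applies. In general, convolve this sequence with the
Taylor coefficients $A_j=O(2^{-j})$. For $j\le\ell/2$ one has
$(\ell-j)^{\alpha-1}=\ell^{\alpha-1}(1+O(j/\ell))$. The terms with
$j>\ell/2$ are exponentially small.
\end{proof}

\section{Asymptotics of disconnected correlators}
\label{s:correlators}

Define the \emph{disconnected correlator}
\begin{equation}
\label{eq:D}
D(\ba)=\sum_{\Pi}\prod_{I\in\Pi}D^\circ(\ba_I),
\end{equation}
where $\Pi$ runs over the set partitions of $\{1,\dots,n\}$. For $N=3\chi$
with $\chi\in\N$, let $\cA_N$ be the set of tuples with $|\ba|=N$, taken up
to order. On $\cA_N$ put
\[
C=D/\nu_N,\qquad C^\circ=D^\circ/\nu_N,\qquad\text{where }
\nu_N=3^{\chi-1}(\chi-1)!\,.
\]
Thus $\nu_N=(N-3)\nu_{N-3}$.

For odd $N$ let $u_N$ be the value of $C$ on the tuple $(N)$ with one entry.
For even $N$ let $u_N=u_{N-3}$. For odd $N=6h-3\ge9$ we have
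\[
u_N=\frac{4^{h-1}(6h-3)!!}{24^h\,h!\,3^{2h-2}(2h-2)!},\qquad
\frac{u_N}{u_{N-6}}=\frac{N(N-2)(N-4)}{(N+3)(N-3)(N-6)}=1+O(N^{-2}).
\]
Together with Stirling's formula this gives
\begin{equation}
\label{eq:u}
u_N-u_{N-3}=O(N^{-2}),\qquad u_N=\frac3{4\pi}+O(N^{-1}).
\end{equation}

For a tuple $\ba$ with $n$ entries, let $p$ be the number of entries equal
to $1$ and $r$ the number of entries equal to $3$. Put
\[
f(\ba)=2p-\binom p2+\frac14\binom p3+\frac r8,
\qquad
W_\rho(\ba)=\rho^n\,(p!)^{1/3}.
\]
The aim of this section is the following estimate.

\begin{Theorem}
\label{th:correlators}
Fix $1<\rho<2$. Uniformly over all $N\in3\N$ and all $\ba\in\cA_N$,
\begin{align}
\label{eq:C}
C(\ba)&=u_N\big(1+f(\ba)/N\big)+O\big(N^{-2}\,W_\rho(\ba)\big),\\
\label{eq:C:circ}
0\le C(\ba)-C^\circ(\ba)&=O\big(N^{-1}\,W_\rho(\ba)\big).
\end{align}
\end{Theorem}

\subsection{The linear recursion}
Let $N\ge6$ and $\ba\in\cA_N$. Order $\ba$ so that $a_1$ is a
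\emph{smallest} entry. Consider the following weighted moves from $\ba$ to
$\cA_{N-3}$.
\begin{itemize}
\item \emph{Merge.} For each $j\ge2$ with $a_j\ge3$, replace $a_1,a_j$ by
$a_1+a_j-3$. The weight is $a_j$.
\item \emph{Split.} For each ordered pair of positive odd $b,c$ with
$b+c=a_1-3$, replace $a_1$ by $b,c$. The weight is $2$.
\item \emph{Deletion.} If $a_1=3$, delete it, with weight $\frac18$. If
$p\ge3$, delete three entries equal to $1$, with weight
$\frac14\binom{p-1}2$.
\end{itemize}
For a function $\phi$ on $\cA_{N-3}$ define
\[
(T\phi)(\ba)=\frac1{N-3}\sum_{\text{moves }\ba\to\ba'}
(\text{weight})\cdot\phi(\ba').
\]
Let $T^\circ$ be the same operator without the deletions. Then
\begin{equation}
\label{eq:linear}
C=TC,\qquad C^\circ\ge T^\circ C^\circ .
\end{equation}
The inequality is~\eqref{eq:DVV} with the quadratic term dropped. For the
equality, apply~\eqref{eq:DVV} to the block containing the index $1$ in each
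term of~\eqref{eq:D}. The first sum gives the merges. The two terms in
parentheses give the set partitions in which $b$ and $c$ lie in the same
block and in different blocks, so together they give $D(b,c,\ba_J)$. The
exceptional blocks $(3)$ and $(1,1,1)$ give the deletions.

If $a_1\ge3$, the merges have total weight $N-a_1$ and the splits have total
weight $a_1-3$. If $a_1=1$, the merges have total weight $N-p$ and there are
no splits. Hence the total weight of all moves is $N-3+\eta(\ba)$, where
\begin{equation}
\label{eq:eta}
\eta(\ba)=
\begin{cases}
3-p+\frac14\binom{p-1}2&\text{if }a_1=1,\\
\frac18&\text{if }a_1=3,\\
0&\text{if }a_1\ge5.
\end{cases}
\end{equation}

\subsection{Contraction}

\begin{Lemma}
\label{lem:contraction}
Fix $1<\rho<2$ and $s>0$. Let $\phi\ge0$ be a function on
$\bigcup_N\cA_N$. Suppose that, for all large $N$ and all $\ba\in\cA_N$,
\[
\phi(\ba)=0\ \text{ if }n=1,\qquad
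\phi(\ba)\le(T\phi)(\ba)+O\big(N^{-s}W_\rho(\ba)\big)\ \text{ if }n\ge2 .
\]
Then $\phi=O(N^{-s}W_\rho)$ on $\cA_N$, uniformly in $N$.
\end{Lemma}

\begin{proof}
Put $\theta=\frac2{3\rho}+\frac\rho3$. Since $1<\rho<2$, we have
$\max(\frac1\rho,\frac\rho2)\le\theta<1$. Let $B_N$ be the maximum of
$\phi/W_\rho$ on $\cA_N$. We claim that, for large $N$ and $n\ge2$,
\begin{equation}
\label{eq:claim}
(N-3)\,(T\phi)(\ba)\le\big(\theta N+O(1)\big)\,B_{N-3}\,W_\rho(\ba).
\end{equation}
We bound the contributions of the moves in units of $B_{N-3}W_\rho(\ba)$.

Suppose that $a_1=1$. A merge lowers $n$ and does not raise $p$, so the
merges contribute at most $(N-p)/\rho$. The deletion, if present, divides
$W_\rho$ by $\rho^3(p(p-1)(p-2))^{1/3}\ge\rho\,(p-2)$. It therefore
contributes at most $(p-1)/(8\rho)$. The total is at most
$N/\rho\le\theta N$.

Suppose that $a_1\ge3$, so that $p=0$. The deletion and the at most two
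splits that create an entry $1$ contribute $O(1)$. The other splits
contribute at most $a_1\rho$, and the merges at most $(N-a_1)/\rho$. If
$n\ge3$, then $a_1\le N/3$ and these two bounds add up to at most
$\theta N$. If $n=2$, the merge leads to a tuple with one entry and
contributes nothing, while $a_1\rho\le N\rho/2\le\theta N$.

This proves~\eqref{eq:claim}. It follows that
\[
N^sB_N\le\big(\theta+O(1/N)\big)\,(N-3)^sB_{N-3}+O(1).
\]
Since $\theta<1$, the sequence $N^sB_N$ is bounded.
\end{proof}

\subsection{An approximate solution}

\begin{proof}[Proof of Theorem~\ref{th:correlators}]
Put $\widetilde C=u_N(1+f/N)$ on $\cA_N$. Call a move \emph{generic} if it
is a merge with $a_j\ge7$ or a split with $b,c\ge5$. A generic move removes
$a_1$ and neither creates nor removes any other entry equal to $1$ or $3$.
By Pascal's rule and~\eqref{eq:eta}, it satisfies
\[
f(\ba')=f(\ba)-\eta(\ba).
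\]
The remaining moves have total weight $O(n^2)$. Also $\eta(\ba)=O(n^2)$, and
$f=O(n^3)$ at $\ba$ and at every $\ba'$. Therefore
\begin{align*}
\sum_{\ba\to\ba'}(\text{weight})\Big(1+\frac{f(\ba')}{N-3}\Big)
&=\big(N-3+\eta(\ba)\big)\Big(1+\frac{f(\ba)-\eta(\ba)}{N-3}\Big)
+O\Big(\frac{n^5}N\Big)\\
&=N-3+f(\ba)+O(n^5/N).
\end{align*}
Multiply by $u_{N-3}/(N-3)$ and use~\eqref{eq:u}. This gives
$T\widetilde C=\widetilde C+O(n^5N^{-2})$.

The weights are non-negative, $C=TC$, and $n^5=O(W_\rho)$. So
$\phi=|C-\widetilde C|$ satisfies $\phi\le T\phi+O(N^{-2}W_\rho)$. By the
definition of $u_N$, it vanishes on the tuples $(N)$ with $N>3$.
Lemma~\ref{lem:contraction} with $s=2$ gives~\eqref{eq:C}.

Now take $\phi=C-C^\circ$. By~\eqref{eq:D} it is non-negative and vanishes
when $n=1$. By~\eqref{eq:linear},
\[
\phi\le T^\circ\phi+(T-T^\circ)C\le T\phi+(T-T^\circ)C .
\]
Estimate~\eqref{eq:C} with $\sqrt\rho$ in place of $\rho$ shows that
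$C=O(W_{\sqrt\rho})$. A deletion has weight at most $n^2$ and lowers
$W_{\sqrt\rho}$. Hence
$(T-T^\circ)C=O(N^{-1}n^2W_{\sqrt\rho})=O(N^{-1}W_\rho)$.
Lemma~\ref{lem:contraction} with $s=1$ gives~\eqref{eq:C:circ}.
\end{proof}

\section{Contribution of all stable graphs}
\label{s:graphs}

Fix $m\in\N\cup\{\infty\}$. For positive odd $a,b$ put
\[
\omega(a,b)=\frac{2\,\zeta_m(a+b)}{(a+b)\,2^{a+b}}\binom{a+b}a .
\]
For even $N$ and a function $\phi$ of tuples, put
\[
S_N(\phi;t)=\sum_{k}\frac{t^k}{k!}\sum_{a_1+\dots+a_{2k}=N}
\phi(a_1,\dots,a_{2k})\prod_{i=1}^k\omega(a_{2i-1},a_{2i}).
\]
For $N=6g-6$ with $g\ge2$, put
\[
F_N(t)=\frac1{c_g}\sum_{G\in\cG_g}\Vol_m(G)\,t^{|E(G)|},
\qquad c_g=\frac{2^{8g-6}(4g-4)!}{(6g-7)!}.
\]
The left-hand side of~\eqref{eq:main} is $F_N(t)$ divided by its value for
$m=\infty$ and $t=1$.

\subsection{An exact formula}

\begin{Lemma}
\label{lem:Wick}
With $N$ running over $6,12,18,\dots$, one has the identity of formal series
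\begin{equation}
\label{eq:Wick}
\exp\Big(\sum_NF_N(t)\,z^N\Big)=1+\sum_N\nu_N\,S_N(C;t)\,z^N .
\end{equation}
The graphs with one vertex contribute $\nu_NS_N(C^\circ;t)$ to $F_N(t)$.
\end{Lemma}

\begin{proof}
For $a=2d+1$ we have $1/d!=2^d\,a!!/a!$. Hence, with $\chi=2h-2+n$,
\[
P_{h,n}(b_1,\dots,b_n)=2\cdot4^{-\chi}\sum_{a_1+\dots+a_n=3\chi}
D^\circ(\ba)\prod_i\frac{2\,b_i^{a_i-1}}{a_i!}.
\]
Insert this in~\eqref{eq:vol}. An edge whose halves are labeled $a,a'$
receives from $\cZ_m$ the factor
\[
\frac{4\,(a+a'-1)!\,\zeta_m(a+a')}{a!\,a'!}=2^{a+a'}\cdot2\,\omega(a,a').
\]
The $\chi_v$ add up to $2g-2$ and the labels add up to $6g-6$. So, for a
graph with $k$ edges,
\begin{equation}
\label{eq:weight}
\frac{\Vol_m(G)}{c_g}=\frac{2^k}{|\Aut G|}
\sum\ \prod_e\omega(a_e,a'_e)\prod_vD^\circ(\ba_v).
\end{equation}
The sum is over the labelings of half-edges by positive odd integers such
that $|\ba_v|=3\chi_v$ for every $v$.

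Use the right-hand side of~\eqref{eq:weight} as the weight of any stable
graph, connected or not. By the exponential formula, the left-hand side
of~\eqref{eq:Wick} is the generating series of all stable graphs, with $t$
marking the edges and $z$ marking the sum of the labels.

Now fix $k$ edges $\{1,2\},\dots,\{2k-1,2k\}$. A stable graph with these
edges is a set partition of $\{1,\dots,2k\}$ into vertices, together with
their genera. The group of order $2^kk!$ that permutes and flips the edges
acts on these data, and the stabilizers are the automorphism groups. So each
isomorphism class $G$ occurs $2^kk!/|\Aut G|$ times. The labels determine
the genera, and $D^\circ(\ba_v)$ vanishes if there is no admissible genus.
The total weight of the graphs with $k$ edges and label sum $N$ is therefore
\[
\frac1{k!}\sum_{a_1+\dots+a_{2k}=N}\ \prod_{i=1}^k\omega(a_{2i-1},a_{2i})
\sum_\Pi\prod_{I\in\Pi}D^\circ(\ba_I).
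\]
The inner sum is $D(\ba)=\nu_NC(\ba)$. Graphs with one vertex correspond to
the partition with one block.
\end{proof}

\begin{Remark}
Here is a check of the normalization. The recursion gives
$D(5,1)=\frac58$, $D(3,3)=\frac{25}{64}$, $D(3,1,1,1)=\frac{25}{32}$ and
$D(1,1,1,1,1,1)=\frac58$. For $m=\infty$, Lemma~\ref{lem:Wick} yields
$c_2F_6(t)=\frac{\pi^6}{15}\big(\frac7{27}t+\frac59t^2+\frac5{27}t^3\big)$.
These are the known volume and frequencies in genus
two~\cite{DGZZ1,DGZZ2}.
\end{Remark}

\subsection{Summation over the labels}

\begin{Lemma}
\label{lem:sums}
Uniformly for $t$ in compact subsets of $\C$,
\begin{equation}
\label{eq:S:1}
S_N(1;t)=2N^{t/2-1}\Big(\frac{\mu^{t/2}}{\Gamma(t/2)}+O(1/N)\Big).
\end{equation}
If $\phi$ depends only on $p$ and $r$, and
$\phi=O\big(((p+r)!)^{1/3}\big)$, then with the same uniformity
\begin{equation}
\label{eq:S:phi}
S_N(\phi;t)=O\big(N^{\Re t/2-1}\big).
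\end{equation}
\end{Lemma}

\begin{proof}
The numbers $\binom{2j}a$ with $a$ odd add up to $2^{2j-1}$. Hence
\[
\Omega(y):=\sum_{a,b}\omega(a,b)\,y^{(a+b)/2}
=\sum_{j\ge1}\frac{\zeta_m(2j)}{2j}\,y^j
=-\frac12\sum_{h=1}^m\log\Big(1-\frac y{h^2}\Big).
\]
Thus $S_N(1;t)$ is the coefficient of $y^{N/2}$ in
$e^{t\Omega(y)}=(1-y)^{-t/2}A(y)$. The function
$A(y)=\prod_{h=2}^m(1-y/h^2)^{-t/2}$ is holomorphic for $|y|<4$, and
$A(1)=(2\mu)^{t/2}$. Lemma~\ref{lem:Darboux} gives~\eqref{eq:S:1}.

Call a pair $(a,b)$ \emph{short} if $\min(a,b)\le3$, and let $\sigma(y)$ be
the part of $\Omega(y)$ coming from short pairs. There are at most four
short pairs with $a+b=2j$, and each has $\omega=O(j^24^{-j})$. So $\sigma$
converges for $|y|<4$. Since $\phi$ depends only on the short pairs,
$S_N(\phi;t)$ is the coefficient of $y^{N/2}$ in
\[
e^{t\Omega(y)}\,e^{-t\sigma(y)}\sum_{s\ge0}\frac{t^s}{s!}
\sum_{s\text{ short pairs}}\phi(\ba)\,y^{|\ba|/2}
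\prod_{i=1}^s\omega(a_{2i-1},a_{2i}).
\]
Here $p+r\le2s$. So the last series is dominated by a constant multiple of
\[
\sum_{s\ge0}\frac{((2s)!)^{1/3}}{s!}\,\big(|t|\,\sigma(|y|)\big)^s,
\]
which converges for all $t$ and all $|y|<4$. The whole expression is thus
$(1-y)^{-t/2}$ times a function holomorphic in $(y,t)$ for $|y|<4$,
$t\in\C$. Lemma~\ref{lem:Darboux} gives~\eqref{eq:S:phi}.
\end{proof}

Estimate~\eqref{eq:S:phi} applies to $f$, to $|f|$ and to $(p!)^{1/3}$. In
particular, since $n=2k$, for bounded $\tau\ge0$ we have
\begin{equation}
\label{eq:S:W}
S_N(W_\rho;\tau)=S_N\big((p!)^{1/3};\rho^2\tau\big)
=O\big(N^{\rho^2\tau/2-1}\big).
\end{equation}

\section{Proofs}
\label{s:proofs}

\subsection{From all graphs to connected graphs}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $N=6g-6$, fix $R\ge1$, and let $\tau=|t|\le R$. We may assume
$\epsilon<1$. Choose $\rho\in(1,2)$ with $(\rho^2-1)R/2\le\epsilon$.
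By~\eqref{eq:C}, \eqref{eq:S:phi} and~\eqref{eq:S:W},
\begin{equation}
\label{eq:S:C}
S_N(C;t)=u_NS_N(1;t)+O\big(N^{\Re t/2-2}\big)
+O\big(N^{\tau/2-3+\epsilon}\big).
\end{equation}
In particular $S_N(C;\tau)=O(N^{\tau/2-1})$.

The series $X=\sum F_N(t)z^N$ has non-negative coefficients. Hence
$0\le e^X-1-X\le(e^X-1)^2$ coefficientwise. By~\eqref{eq:Wick},
\[
\Big|S_N(C;t)-\frac{F_N(t)}{\nu_N}\Big|\le
\sum_{N'+N''=N}\frac{\nu_{N'}\nu_{N''}}{\nu_N}\,
S_{N'}(C;\tau)\,S_{N''}(C;\tau),
\]
where $N'$ and $N''$ are positive multiples of $6$. Write $N=3\chi$ and
$N'=3j$. By symmetry it suffices to consider $2\le j\le\chi/2$. Then
$S_{N'}(C;\tau)S_{N''}(C;\tau)=O(j^RN^{\tau/2-1})$, and
\[
\frac{\nu_{N'}\nu_{N''}}{\nu_N}=\frac{\chi}{3j(\chi-j)}\binom\chi j^{-1}
\le\Big(\frac j\chi\Big)^j\le\frac{j^2\,2^{2-j}}{\chi^2}.
\]
Summing over $j$ we get
\begin{equation}
\label{eq:connected}
S_N(C;t)-F_N(t)/\nu_N=O\big(N^{\tau/2-3}\big).
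\end{equation}
Combining~\eqref{eq:S:1}, \eqref{eq:S:C} and~\eqref{eq:connected} gives
\begin{equation}
\label{eq:F}
F_N(t)=2u_N\nu_N\,N^{t/2-1}\left(\frac{\mu^{t/2}}{\Gamma(t/2)}
+O\Big(N^{-1}+N^{-2+\epsilon+\frac{|t|-\Re t}2}\Big)\right).
\end{equation}
For $m=\infty$ and $t=1$ this reads
\begin{equation}
\label{eq:total}
\frac{\Vol\cQ_g}{c_g}=\frac{2u_N\nu_N}{\sqrt{\pi N}}\,\big(1+O(1/N)\big).
\end{equation}
The quotient of~\eqref{eq:F} by~\eqref{eq:total} is~\eqref{eq:main}.

Finally, let $m=\infty$. By Lemma~\ref{lem:Wick}, \eqref{eq:C:circ}
and~\eqref{eq:S:W}, the graphs with more than one vertex contribute
\[
F_N(1)-\nu_NS_N(C^\circ;1)\le\nu_NS_N(C-C^\circ;1)
=O\big(\nu_NN^{-3/2+\epsilon}\big).
\]
Dividing by~\eqref{eq:total}, we see that a random multicurve is separating
with probability $O(g^{-1+\epsilon})$.
\end{proof}

\begin{Remark}
The term $f/N$ in~\eqref{eq:C} is needed because of negative $t$. At
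$t=-8/7$ the terms of $\E(t^{K_g})$ cancel down to a fraction of order
$g^{-8/7}$ of the sum of their absolute values. So corrections of relative
size $1/g$ cannot be estimated by absolute values.
Estimate~\eqref{eq:S:phi} shows that they cancel to the same extent.
\end{Remark}

\subsection{Remaining proofs}
Consider the polynomial $\Psi(t)=\E(t^{K_g-1}\mathbf 1_{M_g\le m})$. For
every $R\ge1$,
\begin{equation}
\label{eq:disk}
e^{-\lambda(t-1)}\Psi(t)-\Phi_m(t)=O\big(g^{R-2+\epsilon}\big)
\qquad\text{for }|t|\le R.
\end{equation}
Indeed, on the circle $|t|=R$ this follows from~\eqref{eq:main}. The
left-hand side is entire, so the maximum principle applies.
Using~\eqref{eq:disk} with $R=1$ for $|t|\le1$, and~\eqref{eq:main} for
$|t|\ge1$, we also get
\begin{equation}
\label{eq:plane}
\Psi(t)=e^{\lambda(t-1)}\Phi_m(t)+O\big(g^{-1/2}e^{\lambda(|t|-1)}\big)
\end{equation}
uniformly on compact subsets of $\C$.

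\begin{proof}[Proof of Corollary~\ref{cor:all}]
(i) and (ii). For $k=0$ put $t=0$ in~\eqref{eq:plane}. For $k\ge1$ the three
probabilities in question are
\[
\frac1{2\pi i}\oint_{|t|=x}\Psi(t)\,\beta(t)\,\frac{dt}{t^{k+1}},
\qquad\text{with }\ \beta(t)=1,\quad\frac t{t-1},\quad\frac t{1-t}
\]
respectively, where $m=\infty$ in the last two cases.
Insert~\eqref{eq:plane}. On the circle $t=xe^{i\vartheta}$, expand
$H=\Phi_m\beta$ as
\[
H(t)=H(x)+H'(x)(t-x)+O(x^2\vartheta^2).
\]
The constant term contributes $H(x)\Poi_\lambda(k)$. The linear term
contributes $H'(x)\big(\Poi_\lambda(k-1)-x\Poi_\lambda(k)\big)=0$. By
Stirling's formula, $e^{k-\lambda}x^{-k}=O(\sqrt k\,\Poi_\lambda(k))$. So
the two error terms contribute $\Poi_\lambda(k)$ times
\[
O\Big(\sqrt k\,x^2\int_{-\pi}^{\pi}\vartheta^2e^{k(\cos\vartheta-1)}\,
d\vartheta+\sqrt{k/g}\Big)=O(k/\lambda^2).
\]
This proves the three asymptotic formulae. For the last claim of~(ii), apply
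Markov's inequality to $t^{K_g}$ with $t=0.18$ and with $t=2.16$.
By~\eqref{eq:main} the two tails are $O(g^{-(t\log t-t+1)/2})$, and
$t\log t-t+1>\frac12$ for both values.

(iii) For $z$ in a small fixed disk around $0$, formula~\eqref{eq:main}
gives
\begin{equation}
\label{eq:cumulants}
\log\E\big(e^{zK_g}\big)=\lambda(e^z-1)
+\log\frac{\sqrt\pi}{\Gamma(e^z/2)}+O(1/g).
\end{equation}
Cauchy's estimates give the cumulants. Taking $z=is/\sqrt\lambda$ shows that
the characteristic function of $(K_g-\lambda)/\sqrt\lambda$ tends to
$e^{-s^2/2}$.

(iv) Let $m=\infty$. The number of cycles has generating polynomial
$S_N(1;t)/S_N(1;1)$. By~\eqref{eq:C} and Lemma~\ref{lem:Wick}, the absolute
values of the coefficients of $F_N(t)/\nu_N-u_NS_N(1;t)$ add up to at most
\[
\frac{u_N}N\,S_N(|f|;1)+O(N^{-2})\,S_N(W_\rho;1)
+\Big(S_N(C;1)-\frac{F_N(1)}{\nu_N}\Big).
\]
For $\rho$ close to $1$ this is $O(N^{-3/2})$, whereas $S_N(1;1)$ has order
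$N^{-1/2}$. This proves the bound in total variation. By~\eqref{eq:S:1}, the
number of cycles also satisfies~\eqref{eq:cumulants}. So the cumulants of
the two laws are $O(\log g)$ and differ by $O(1/g)$, which gives the claim
on moments.

(v) With $\chi=2g-2$, Stirling's formula gives
\[
c_g\nu_N=4\cdot48^\chi\binom{3\chi}{\chi}^{-1}
=\frac83\sqrt{\pi N}\,\Big(\frac83\Big)^{4g-4}\big(1+O(1/g)\big).
\]
The first claim now follows from~\eqref{eq:total} and~\eqref{eq:u}. The
graph with one vertex and one loop contributes
$c_g\nu_N\sum_{a+b=N}\omega(a,b)C^\circ(a,b)$. By
Theorem~\ref{th:correlators} this equals $c_g\nu_Nu_NN^{-1}(1+O(1/N))$,
which gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:DGZZ}]
Theorem~\ref{th:main} gives~(a) for multicurves and for the horizontal
foliation. Exchanging the horizontal and vertical directions permutes the
square-tiled surfaces with a given number of squares. So the vertical
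statement fails with the same probability $O(g^{-1+\epsilon})$.

Assertion~(b) is~\eqref{eq:main} at $t=1$.

For~(c), apply Corollary~\ref{cor:all}(i) with $k=k_g-1$, once for $m=1$ and
once for $m=\infty$. Since $x\to0$ and $\Phi_1(0)=\Phi_\infty(0)\ne0$, the
ratio of the two probabilities tends to $1$.

For~(d), take $m=\infty$, $1\le R<2$ and $\epsilon<2-R$ in~\eqref{eq:disk}.
The function $\Phi_\infty(t)=\Gamma(\frac32)/\Gamma(1+\frac t2)$ has no
zeros in $|t|\le R$. Hence
\[
\E\big(t^{K_g}\big)=t\,\Psi(t)
=(6g-6)^{\frac{t-1}2}\,t\,\Phi_\infty(t)\,
\big(1+O(g^{R-2+\epsilon})\big)\qquad\text{for }|t|\le R .
\]
This proves~(d) on every compact subset of the disk $|t|<2$.
\end{proof}

\end{document}
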